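\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{An Optimal ``Quantum Interrogation'' Method\\ in the Presence of Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exact quantum limit on damage-free detection with a lossy apparatus is found for any passive linear object, whether black, grey, phase-shifting or diffracting. It depends on a single number $R$, given in closed form. No method free of false alarms has an efficiency above $R/(1+R)$, or detects the object with certainty while depositing fewer than $1/R$ photons in it on average. This holds even with entangled multi-photon light, quantum memory and feedback. A matched resonator with a frustrated total internal reflection comes arbitrarily close to both limits. The same argument determines exactly how well any number of grey objects can be identified with at most $k$ absorptions, answering questions of Mitchison and Massar.
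\end{abstract}

PACS Numbers 03.65.Ta, 42.50.Ct, 42.50.Ex

\section{Introduction}

The aim of ``quantum interrogation'' is to establish that a fragile object is present without letting it absorb a photon. The Elitzur-Vaidman (EV) method \cite{ev} does so with an interferometer port that is dark unless the object is there. With lossless optics the efficiency can be brought close to unity by the Zeno effect \cite{kwiat} or by a resonator \cite{paul,tsegaye}. Ghose \cite{ghose} proposed sensing the object by frustrated total internal reflection (FTIR), so that it need not be black or fit inside an interferometer.

Every real apparatus loses light, and the effect of this has been studied for particular methods \cite{kwiat2,rudolph,wild}. For the Zeno method with a small loss $\ell$ per cycle and an object of real transmission amplitude $a$, Wildfeuer \cite{wild} finds at best about
\beq \frac{0.2625}{\ell}\,\frac{1-a}{1+a} \label{zeno}\eeq
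conclusive detections per absorbed photon. Cavities have been optimized for grey objects \cite{vuj}. Hance \cite{hance} has analysed the role of dark outputs in repeated tests, and has shown that a critically coupled ring approaches the Fisher information bound per absorbed photon. Bounds valid for general protocols are also known \cite{mm,mmp,mmp2,hw}, but they count the photons lost under both hypotheses. They therefore leave open the limit for detection, where a photon lost in the apparatus does no harm and can be replaced as often as one likes.

We determine that limit here, and show that FTIR sensing inside a matched resonator reaches it. The number replacing (\ref{zeno}) is larger by a factor of $3.8$, and no further gain is possible. The critically coupled resonator is a familiar device. What is new, to our knowledge, is the limit itself, for any number of modes and for the whole distribution of the absorbed dose, and its counterpart for identifying one of several objects.

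\section{Evanescent Wave Sensing with Loss}

Let s-polarized light be totally reflected at a prism face, with penetration depth $\xi$, and let a thick plane object lie a distance $d$ behind the face. The normal components of the wave vector in the prism, the gap and the object are $q_i$, $i/\xi$ and $q_t$, with ${\rm Re}\,q_t>0$. The two Fresnel coefficients are
\[ r_1=\frac{q_i-i/\xi}{q_i+i/\xi}=e^{-i\phi},\qquad r_2=\frac{i/\xi-q_t}{i/\xi+q_t}. \]
With $h=r_2e^{-2d/\xi}$ the reflection amplitude is $(r_1+h)/(1+r_1h)$. The object therefore multiplies the reflected wave by $a=(1+e^{i\phi}h)/(1+e^{-i\phi}h)$. Since
\[ |1-a|^2=\frac{4|h|^2\sin^2\phi}{|1+e^{-i\phi}h|^2},\qquad
1-|a|^2=\frac{4\sin\phi\;{\rm Im}\,h}{|1+e^{-i\phi}h|^2}, \]
we have, exactly,
\beq \frac{|1-a|^2}{1-|a|^2}=Ce^{-2d/\xi},\qquad C=\frac{|r_2|^2\sin\phi}{{\rm Im}\,r_2}. \label{ftir}\eeq

A rough or diffracting object couples several modes, so we describe one \emph{pass} of the light through the sensor more generally. A photon enters with amplitudes $x\in\mathbb{C}^m$ in $m$ modes. It returns with amplitudes $S_0x$ if the object is absent and $S_1x$ if it is present. In the second case the object absorbs it with probability $x^\dagger Ax$, where $0\le A\le I-S_1^\dagger S_1$. All other missing photons are lost harmlessly. The pass is a passive linear network, the same each time, with vacuum at its unused inputs. Every mode suffers some loss, so that $\Vert S_0\Vert<1$. Put
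\[ \Delta=S_1-S_0,\qquad T=(I-S_0^\dagger S_0)^{1/2},\qquad \tilde T=(I-S_0S_0^\dagger)^{1/2}. \]
The singular value decomposition of $S_0$ shows that $S_0T=\tilde TS_0$.

We define $R$ as the smallest number for which
\beq \Delta^\dagger(I-S_0S_0^\dagger)^{-1}\Delta\;\le\;R\,A, \label{R}\eeq
and assume $0<R<\infty$ unless stated otherwise. There is then a vector $x_*$ with
\beq |\tilde T^{-1}\Delta x_*|^2=R\,x_*^\dagger Ax_*>0. \label{xstar}\eeq
For example, take one mode, let a fraction $\ell$ of the light be lost after the reflection, and let the object absorb whatever tunnels into it. Then $S_0=\sqrt{1-\ell}$, $S_1=a\sqrt{1-\ell}$, $A=1-|a|^2$, and
\beq R=\frac{1-\ell}{\ell}\,\frac{|1-a|^2}{1-|a|^2}=\frac{1-\ell}{\ell}\,Ce^{-2d/\xi}. \label{R1}\eeq
The first expression applies equally to an object used in transmission.

By a \emph{protocol} we mean any sequence of passes separated by arbitrary quantum operations on the light and on a memory. Neither the number of photons nor the number of passes is restricted. At any stage the protocol may stop, with or without raising an alarm. Let $P_{fa}$ be the probability of an alarm when the object is absent. When it is present, let $K$ be the total number of photons that it absorbs, and put
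\[ P_{\le k}={\rm Prob}({\rm alarm},\,K\le k),\quad P_{dfd}=P_{\le 0},\quad P_{abs}={\rm Prob}(K\ge1). \]
Thus $P_{dfd}$ is the probability of damage-free detection. The EV efficiency is $\eta=P_{dfd}/(P_{dfd}+P_{abs})$.

\section{The Method}

The sensing face $TIR$ is made one corner of a ring resonator, as in the Figure, so that each round trip is one pass. The ring has a single coupler. It mixes the field $u$ from the source and the returning field $y$ into a field $x$ sent round the ring and a field $v$ sent to the detector $D$:
\beq x=Tu+S_0^\dagger y,\qquad v=-S_0u+\tilde Ty. \label{coupler}\eeq
This is the standard unitary dilation of a contraction \cite{halmos}; it is unitary because $S_0T=\tilde TS_0$. For one mode it is a beam splitter whose transmittance equals the loss $\ell$. Eliminating $u$ gives
\beq v=\tilde T^{-1}(y-S_0x). \label{out}\eeq

\begin{figure}[t]
\begin{center}
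\begin{picture}(230,150)(-20,-50)
\put(0,0){\circle*{4}}
\put(-16,-4){$S$}
\put(0,0){\vector(1,0){32}}
\put(32,0){\line(1,0){108}}
\put(140,0){\vector(0,1){38}}
\put(140,38){\line(0,1){32}}
\put(140,70){\line(-1,0){80}}
\put(60,70){\vector(0,-1){38}}
\put(60,32){\vector(0,-1){64}}
\put(50,10){\line(1,-1){20}}
\put(130,-10){\line(1,1){20}}
\put(50,60){\line(1,1){20}}
\put(126,84){\line(1,-1){28}}
\put(147,77){\circle*{10}}
\put(156,80){Object}
\put(157,50){$TIR$}
\put(73,-22){coupler}
\put(55,-45){$D$}
\put(24,6){$u$}
\put(100,6){$x$}
\put(48,36){$y$}
\put(48,-24){$v$}
\end{picture}

Fig: Evanescent wave sensing in a matched ring
\end{center}
\end{figure}

Divide time into bins $t=0,1,\dots,N$, each one round trip long. The source $S$ emits one photon with amplitudes
\[ u_0=cT^{-2}u_*,\qquad u_1=\dots=u_N=cu_*,\qquad u_*=T^{-1}(I-S_0^\dagger S_1)x_*, \]
where $c$ normalizes the packet. The detector is open only in bins $1,\dots,N$, and a click is the alarm. Whatever remains in the ring after bin $N$ is dumped.

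Suppose the object is absent, so that $y_0=0$ and $y_t=S_0x_{t-1}$. By Eq. (\ref{coupler}), $x_0=cT^{-1}u_*$, and by induction $x_t=x_0$ for all $t\le N$. Eq. (\ref{out}) gives $v_1=\dots=v_N=0$. Hence $P_{fa}=0$ exactly, for every $N$.

Suppose the object is present, so that $y_t=S_1x_{t-1}$. Now
\[ x_t-cx_*=(S_0^\dagger S_1)^t(x_0-cx_*), \]
which decays geometrically because $\Vert S_0^\dagger S_1\Vert<1$. By Eq. (\ref{out}) the probabilities of a click and of an absorption are respectively
\[ p=c^2\left[N|\tilde T^{-1}\Delta x_*|^2+O(1)\right],\qquad p'=c^2\left[Nx_*^\dagger Ax_*+O(1)\right]. \]
By Eq. (\ref{xstar}) their ratio is $R_N=p/p'=R+O(1/N)$. The two events exclude each other, since there is only one photon. We now send photons one after another until $D$ clicks. Each photon that is either counted or absorbed is counted with probability $R_N/(1+R_N)$, so $K$ has a geometric distribution. As $N\to\infty$,
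\beq \eta\to\frac{R}{1+R},\qquad P_{\le k}\to1-\frac{1}{(1+R)^{k+1}},\qquad \langle K\rangle\to\frac1R. \label{achieve}\eeq
If we give up after $n$ photons, the object is missed with probability $(1-p)^n$. If no finite $R$ satisfies (\ref{R}), there is an $x_*$ with $Ax_*=0$ and $\Delta x_*\neq0$, and the same method gives $\eta\to1$.

The coupler depends only on the empty apparatus, and the object enters only through the choice of input mode. With one mode there is no such choice, so one device achieves (\ref{achieve}) for every object without any knowledge of it. In the example (\ref{R1}),
\beq p\to\frac{(1-\ell)|1-a|^2}{|1-(1-\ell)a|^2},\qquad p'\to\frac{\ell\,(1-|a|^2)}{|1-(1-\ell)a|^2}. \label{pp}\eeq
For real $a$ and small $\ell$ we have $R\simeq\ell^{-1}(1-a)/(1+a)$, which is $3.8$ times (\ref{zeno}).

It is useful to compare this with the single reflection used in Ref. \cite{ghose}, where each reflected photon is reckoned a damage-free detection. There, given that none of $n$ photons is absorbed, the counts have the same distribution as with no object. For any rule for raising the alarm, therefore, $P_{dfd}=|a|^{2n}P_{fa}$ in the present sense, and the efficiency at $P_{fa}=0$ vanishes. The ring supplies the missing dark port while leaving the object outside the optics.

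A single-photon source is not essential. For a coherent pulse of the same shape with mean photon number $\mu$, the clicks and absorptions are independent Poisson variables of means $\mu p$ and $\mu p'$. Repeating until the first click gives
\[ \frac{P_{dfd}}{P_{abs}}=\frac{e^{-\mu p'}(1-e^{-\mu p})}{1-e^{-\mu p'}}, \]
which tends to $R_N$ as $\mu\to0$.

\section{Optimality of the Method}

Put $\gamma=\sqrt{1+R}$. Our main result is that \emph{every protocol satisfies}
\beq \sqrt{P_{dfd}}\;\le\;\sqrt{P_{fa}}+\sqrt{R\,P_{abs}} \label{main1}\eeq
\emph{and, for every $k\ge0$,}
\beq \sqrt{1-P_{\le k}}\;\ge\;\gamma^{-(k+1)}-\gamma^{-1}\sqrt{P_{fa}}. \label{main2}\eeq
\emph{If it detects the object with certainty, it also satisfies}
\beq \langle K\rangle\;\ge\;\frac{1-4\sqrt{P_{fa}}}{R}. \label{main3}\eeq
\emph{In particular, at $P_{fa}=0$ none of the three limits (\ref{achieve}) can be improved.}

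As in Refs. \cite{mm,mmp}, we follow the overlap of the states belonging to the two hypotheses, and use our freedom in describing the lost light. The additional idea is to divide the loss of the empty apparatus into two fictitious parts, chosen so that an overlap weighted by $\gamma^K$ is conserved.

\medskip\noindent\emph{Division of the loss.} The block row $(S_0\;\;\tilde T)$ has norm one. Hence, for all $x,y\in\mathbb{C}^m$, inequality (\ref{R}) gives
\[ |S_0y+S_1x|^2=|S_0(x+y)+\tilde T\,\tilde T^{-1}\Delta x|^2\le|x+y|^2+R\,x^\dagger Ax. \]
This says that
\[ H=\begin{pmatrix} I-S_0^\dagger S_0 & I-S_0^\dagger S_1\\ I-S_1^\dagger S_0 & I-S_1^\dagger S_1+RA\end{pmatrix}\ge0. \]
Its blocks can therefore be written as $H_{ij}=E_i^\dagger E_j$, with $2m\times m$ matrices $E_0$ and $E_1$. Put $L_1=(I-S_1^\dagger S_1-A)^{1/2}$ and $B_1=A^{1/2}$. Then $E_1^\dagger E_1=L_1^\dagger L_1+\gamma^2B_1^\dagger B_1$. So there is a unitary $W$ satisfying the first of the equations
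\[ WE_1=\begin{pmatrix}L_1\\ \gamma B_1\end{pmatrix},\qquad WE_0=\begin{pmatrix}L_0\\ B_0\end{pmatrix}, \]
and the second defines $L_0$ and $B_0$. Reading off the blocks of $H$, we find
\beq S_i^\dagger S_j+L_i^\dagger L_j+g_{ij}B_i^\dagger B_j=I, \label{split}\eeq
with $g_{00}=g_{11}=1$ and $g_{01}=g_{10}=\gamma$.

The cases $i=j$ show that $V_jx=S_jx\oplus L_jx\oplus B_jx$ is an isometry. It takes a photon into the returning modes and two fresh sets of environment modes, which we call $L$ and $B$. On $n$ photons the pass acts as $V_j^{\otimes n}$. For $j=1$ the $B$ photons are those absorbed by the object. For $j=0$ the division between $L$ and $B$ has no physical meaning. It is permissible because any two completions of $S_0$ differ by an isometry on the environment, to which the protocol has no access.

\medskip\noindent\emph{The weighted overlap.} Consider first a protocol with finitely many passes. By enlarging the memory we may take its initial state to be pure and its operations to be isometries, with one projective measurement at the end. A protocol that has stopped sends vacuum. Let $|\psi_j\rangle$ be the state of light, memory and environment under hypothesis $j$. Let $K$ count the photons in all the $B$ modes, and let $\Pi_r$ project onto $K=r$. We claim that for each $k$ there are vectors $\chi_j$ such that
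\beq \sum_{r=0}^k g_{ij}^{\,r}\,\langle\psi_i|\Pi_r|\psi_j\rangle+g_{ij}^{\,k+1}\langle\chi_i|\chi_j\rangle=1. \label{cons}\eeq

Initially the sum over $r$ equals one. The operations between passes leave it unchanged, since they are the same for both hypotheses and do not touch the environment. In a pass, components with different numbers $n$ of entering photons are orthogonal. They remain so afterwards, because the returning and fresh environment modes then hold $n$ photons in all. We may thus treat each $n$ separately.

Regard the $n$-photon space as a subspace of $(\mathbb{C}^m)^{\otimes n}$ and apply $V_j$ to one factor at a time, including in $K$ those factors already in $B$. Let $\varphi_j^r$ be the component with $K=r$ just before one such step, with $\varphi_j^{-1}=0$. Just after the step this component is
\[ S_j\varphi_j^r\oplus L_j\varphi_j^r\oplus B_j\varphi_j^{r-1}, \]
where the matrices act on the factor in question. Write $b_r=\langle B_i\varphi_i^r|B_j\varphi_j^r\rangle$. By Eq. (\ref{split}), the overlap of the components with $K=r$ changes by $b_{r-1}-g_{ij}b_r$. The weighted sum therefore changes by
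\[ \sum_{r=0}^k g_{ij}^{\,r}\,(b_{r-1}-g_{ij}b_r)=-g_{ij}^{\,k+1}b_k. \]
Take $\chi_j$ to be the direct sum of the vectors $B_j\varphi_j^k$ over all passes, all $n$ and all steps. The case $i=j$ gives $\langle\chi_j|\chi_j\rangle={\rm Prob}_j(K>k)\le1$. The sums for $i\ne j$ then converge absolutely, and Eq. (\ref{cons}) follows.

\medskip\noindent\emph{The final measurement.} Let $Q$ be the projector for an alarm. It commutes with every $\Pi_r$. Let $\epsilon={\rm Prob}_0({\rm alarm},K\le k)$, so that $\epsilon\le P_{fa}$. In Eq. (\ref{cons}) set $i=0$, $j=1$ and write $\Pi_r=Q\Pi_r+(1-Q)\Pi_r$. Apply the Cauchy-Schwarz inequality once to the terms containing $Q\Pi_r$, and once to all the remaining terms together. This gives
\beq 1\le\gamma^k\sqrt{\epsilon P_{\le k}}+\sqrt{(1-\epsilon)Z}, \label{cs}\eeq
where
\[ Z=\sum_{r=0}^k\gamma^{2r}\,{\rm Prob}_1(\mbox{no alarm},K=r)+\gamma^{2k+2}\,{\rm Prob}_1(K>k). \]
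Since $Z\le\gamma^{2k+2}(1-P_{\le k})$, we obtain (\ref{main2}). For $k=0$ we have $Z=1-P_{dfd}+RP_{abs}$. Moving the first term on the right of (\ref{cs}) to the left and squaring, we find
\[ \left(\sqrt{P_{dfd}}-\sqrt\epsilon\right)^2\le(1-\epsilon)RP_{abs}, \]
which implies (\ref{main1}).

A protocol of unbounded length may be cut off after a finite number of passes. As the cutoff grows, $P_{fa}$, $P_{abs}$ and $P_{\le k}$ increase to their true values, so both inequalities persist. Finally, if the alarm is certain when the object is present, (\ref{main2}) gives
\[ {\rm Prob}_1(K>k)=1-P_{\le k}\ge\gamma^{-2k-2}-2\gamma^{-k-2}\sqrt{P_{fa}}. \]
Summing over $k\ge0$ gives $R\langle K\rangle\ge1-2(1+\gamma^{-1})\sqrt{P_{fa}}$, and hence (\ref{main3}). This completes the proof.

\medskip
Two consequences deserve mention. First, the ring is optimal for every $k$ at once. Among protocols that detect with certainty and without false alarms, it is therefore the best whatever the number of absorptions the object can survive. Second, Ref. \cite{ghose} suggests protecting the object by moving it away from the reflecting face. That does reduce the absorption per photon. By Eq. (\ref{R1}), however, the least dose needed for certain detection \emph{grows} as $e^{2d/\xi}$, whatever the protocol. The object should be placed as close as possible.

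\section{Identification of Grey Objects}

Suppose now that a single mode meets one of $M$ objects with known complex amplitudes $\alpha_j$, where $|\alpha_j|<1$. Following Mitchison and Massar \cite{mm}, we count every missing photon as absorbed. Put
\[ \beta_j=\sqrt{1-|\alpha_j|^2},\qquad G_{ij}=\frac{\beta_i\beta_j}{1-\bar\alpha_i\alpha_j}. \]
For $M=2$ they proved that the probabilities $p_j$ of identification without absorption obey $(1-p_1)(1-p_2)\ge|G_{12}|^2$. They gave numerical evidence that this can be approached for real amplitudes. They asked for a proof, for the extension to complex amplitudes, for the case of more than two objects, and for bounds when some absorption is tolerated. The mean absorption was later treated in Refs. \cite{mmp,mmp2}.

Consider numbers $0\le p_j(0)\le p_j(1)\le\cdots$. Call them \emph{attainable} if, along some sequence of protocols, the probability of naming a wrong object tends to zero, and for all $j$ and $k$ the probability of correctly naming object $j$ with $K\le k$ tends to $p_j(k)$. An inconclusive outcome is allowed. We show that \emph{the numbers are attainable if and only if the matrices}
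\beq (Y_{k+1})_{ij}=(G_{ij})^{k+1}-\delta_{ij}\,p_j(k),\qquad k=0,1,2,\dots \label{pick}\eeq
\emph{are all positive semidefinite.}

Note that $G$ is the Gram matrix of the unit vectors $\beta_j(1,\alpha_j,\alpha_j^2,\dots)$. Positivity of (\ref{pick}) is the known condition \cite{duan} for unambiguously identifying one of these vectors from $k+1$ copies. For $M=2$ and $k=0$ it is the Mitchison-Massar inequality, which is thus sharp for all complex amplitudes.

To prove necessity, observe that Eq. (\ref{split}) holds with $S_j=\alpha_j$, $L_j=0$, $B_j=\beta_j$ and $g_{ij}=1/G_{ij}$. The derivation of Eq. (\ref{cons}) used only that equation and $g_{jj}=1$. As before it suffices to consider protocols with finitely many passes. Multiplying Eq. (\ref{cons}) by $(G_{ij})^{k+1}$ gives
\[ (G_{ij})^{k+1}=\sum_o F^o_{ij}+\langle\chi_i|\chi_j\rangle,\qquad
F^o_{ij}=\sum_{r=0}^k(G_{ij})^{k+1-r}\langle\psi_i|Q_o\Pi_r|\psi_j\rangle, \]
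where $Q_o$ is the projector for outcome $o$. Entrywise products of positive semidefinite matrices are positive semidefinite, so each $F^o$ is. Its diagonal entries are ${\rm Prob}_j(o,K\le k)$. If $o$ names an object, these tend to $\delta_{jo}p_o(k)$, and positivity forces the off-diagonal entries to zero. Thus $Y_{k+1}$ is the limit of the remaining terms, which are positive semidefinite.

To prove sufficiency we use a ring again, with a coupler that also acts on an $M$-level memory. Obtaining the coupler from an equality of Gram matrices is the standard device of Nevanlinna-Pick interpolation \cite{agler}. Belovs and Yolcu \cite{belovs} use the same device, with a long uniform superposition, to construct query algorithms.

Put $p_j(-1)=0$ and let $Y_0$ have all entries equal to one. Choose vectors $w_j^k\in\mathbb{C}^M$ with Gram matrix $Y_k$. The $w_j^0$ are all the same unit vector, in which we prepare the memory. For a given $k$ put $z_j=w_j^{k+1}/\beta_j$ and $s_j=[p_j(k)-p_j(k-1)]^{1/2}$. From Eq. (\ref{pick}),
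\[ (1-\bar\alpha_i\alpha_j)\langle z_i|z_j\rangle=(G_{ij})^k-\delta_{ij}p_j(k)=\langle w_i^k|w_j^k\rangle-\delta_{ij}s_j^2. \]
Hence there is a unitary $U_k$ on $\mathbb{C}^M\oplus\mathbb{C}^M$, independent of $j$, such that
\beq U_k\,(w_j^k\oplus\alpha_jz_j)=s_je_j\oplus z_j, \label{Uk}\eeq
where the $e_j$ are an orthonormal basis. The first summand describes the memory with the photon at the outer port of the coupler, and the second with the photon in the ring. When no photon is at the coupler the memory is left alone.

Suppose that object $j$ has absorbed $k$ photons and left the memory in the unnormalized state $w_j^k$. Send the next photon in a uniform superposition of $N$ bins, using the coupler $U_k$. Eq. (\ref{Uk}) describes the steady state, and a deviation from it is multiplied in norm by at most $|\alpha_j|$ per round trip. The outgoing and circulating amplitudes in bin $t=1,\dots,N$ therefore differ from $s_je_j/\sqrt N$ and $z_j/\sqrt N$ by at most $|\alpha_j|^t|z_j|/\sqrt N$.

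It follows that, as $N\to\infty$, the photon emerges with probability $s_j^2$, and a measurement of the memory then names $j$. With probability $O(1/N)$ it is still in the ring at the end, and we give up. Otherwise it has been absorbed. The unnormalized memory state is then $\beta_j^2\sum_t|x_t\rangle\langle x_t|$, where $x_t$ is the circulating amplitude, and this tends to $|w_j^{k+1}\rangle\langle w_j^{k+1}|$. This is the state needed for the next photon. Errors in it do not grow in trace norm under later operations, so induction on $k$ applies. Letting first $N$ and then the number of photons tend to infinity completes the proof.

\section{Experimental Feasibility}

The detection method of Section 3 needs no memory or entangled light. Monolithic total-internal-reflection resonators were proposed for quantum interrogation by Paul and Pavi\v{c}i\'{c} \cite{paul}, and cavity interrogation with attenuated laser light has been demonstrated \cite{tsegaye}. Here the object would lie in the evanescent field outside one face. The following figures are evaluations of our formulae for assumed parameters.

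Take $\ell=10^{-3}$ for the whole round trip, and a thick, weakly absorbing object with $q_t\simeq q_i=1/\xi$. Then $C\simeq1$ and $a\simeq\tanh(d/\xi)$. At $d=\xi$, Eq. (\ref{R1}) gives $R\simeq135$ and $\eta\simeq99.3\%$, whereas the Zeno figure (\ref{zeno}) is about $36$. The absorption of $1\%$ per reflection considered in Ref. \cite{ghose} corresponds to $d\simeq3\xi$. There $R\simeq2.5$, and no protocol free of false alarms can exceed an efficiency of $72\%$.

The pulse must be long. The first bin loads the ring with a weight $c^2|u_*|^2/\ell$, most of which the object may absorb. This is small compared with the steady absorption when $N\gg1/(\ell p')$, with $p'$ given by Eq. (\ref{pp}). At $d=\xi$ this means $N\gg1.4\times10^5$. With a round trip of $100$ ps, a weak laser pulse of $1$ ms suffices.

The ring must also be kept on resonance. For a long pulse, a round-trip phase error $\delta$ lets a photon leave the empty ring with probability
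\[ \frac{(1-\ell)\,|e^{i\delta}-1|^2}{|1-(1-\ell)e^{i\delta}|^2}\le\frac{\delta^2}{\ell^2}. \]
This is at most $10^{-4}$ for $|\delta|\le10^{-5}$, a detuning of about $16$ kHz. Dark counts and imperfect mode matching add to $P_{fa}$, and a detector of efficiency $\eta_D$ reduces the achieved ratio to $\eta_DR$. The limit itself is stable against rare false alarms: by Eq. (\ref{main3}), allowing $P_{fa}=10^{-4}$ cannot lower the mean dose for certain detection by more than $4\%$.

\section{Conclusion}

For a passive linear object in a lossy apparatus without thermal background, the number $R$ of Eq. (\ref{R}) fixes the best efficiency, the least mean dose and the best dose distribution for detection without false alarms. A matched ring fed with single photons approaches all three, and evanescent wave sensing lets it do so with the object outside the resonator. For a fixed nonzero false-alarm probability our bounds remain valid, but we do not claim that they are sharp.

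\end{document}
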